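# The irregular Hodge filtration of every GKZ system with real parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $A$-hypergeometric system with real parameter underlies an irregular mixed Hodge module. We give a formula for its irregular Hodge filtration that holds on the whole affine space. No normality, homogeneity or non-resonance is assumed. As a special case we obtain the filtration, with an explicit adapted basis, for all irreducible one-variable hypergeometric modules with real exponents, and also in resonant cases.

## 1. Introduction

### Previously known results

Put $\delta=t\partial_t$ and
$$\mathcal H(\alpha;\beta)=\mathcal D_{\mathbb G_m}\Big/\mathcal D_{\mathbb G_m}\Big(\prod_{i=1}^n(\delta-\alpha_i)-t\prod_{j=1}^m(\delta-\beta_j)\Big).$$
Castaño Domínguez and Sevenheck [CS, Thm. 4.7] determined its irregular Hodge filtration for $m=0$. With Reichelt they treated $m=1$ [CRS]. In the irreducible case, the Hodge numbers were found by Fedorov [F] for $n=m$ and by Sabbah and Yu [SY] for $n\ne m$. The best result on the filtration itself is due to Qin and Xu [QX]. They treat all types $(n,m)$, for rational non-resonant exponents and away from the singular point.

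These modules are restrictions of the GKZ systems $M_A(\gamma)$, for which the following is known.

- **Existence.** A Hodge structure on $M_A(\gamma)$ is available when it is the Fourier transform of a direct image from a torus. This holds if $\gamma$ is not strongly resonant [SW, R] and, with mixed support conditions, if $A$ is normal [St]. Reichelt and Walther [RW] raised the existence question for the Euler–Koszul homology of other toric modules, for example graded ideals of $\mathbb C[\mathbb NA]$.
- **Filtration.** Reichelt and Sevenheck [RS, Thm. 5.35] computed the Hodge filtration when $A$ is homogeneous and normal and $\gamma$ lies in an admissible region. Without homogeneity, the twistor module is described in [CRS] for normal $A$ and admissible $\gamma$; see [Mo2] for parameter zero. For a single non-degenerate Laurent polynomial, Yu [Y] identified the irregular Hodge filtration with the Newton filtration.

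### New results

Let $A=(a_1,\dots,a_N)$ be any integer matrix with $\mathbb ZA=\mathbb Z^d$. Put
$$C=\mathbb R_{\ge0}A,\qquad \Delta=\operatorname{conv}(0,a_1,\dots,a_N),\qquad \nu(u)=\min\{p\ge0:u\in p\Delta\}\quad(u\in C).$$
Equivalently, $\nu(u)$ is the minimum of $\sum c_i$ over all expressions $u=\sum c_ia_i$ with $c_i\ge0$. For a face $\sigma$ of $C$, let $A_\sigma$ consist of the columns lying in $\sigma$. Let $\sigma(u)$ be the smallest face containing $u$.

Fix a coset $\Lambda\subset\mathbb R^d$ of $\mathbb Z^d$. Call $S\subset\Lambda$ *stable* if $S+\mathbb NA\subset S$. For such $S$, the Weyl algebra $D=\mathbb C[\lambda_1,\dots,\lambda_N]\langle\partial_1,\dots,\partial_N\rangle$ acts on
$$B(S)=\bigoplus_{u\in S}\mathbb C[\lambda]\,x^u\qquad\text{by}\qquad \partial_i=\partial/\partial\lambda_i+x^{a_i}.$$
For a linear form $\ell$ on $\mathbb R^d$, define a $\mathbb C[\lambda]$-linear operator
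$$\theta_\ell\, x^u=\ell(u)x^u+\sum_i\ell(a_i)\lambda_ix^{u+a_i}.$$
These operators commute with each other and with $D$. Write $\theta_1,\dots,\theta_d$ for those given by the coordinates, and put $\mathfrak m=(\theta_1,\dots,\theta_d)$. Let
$$M(S)=B(S)/\mathfrak mB(S),$$
and let $[u]$ be the class of $x^u$.

For $S=-\gamma+\mathbb NA$ this is the GKZ system
$$M_A(\gamma)=D\Big/D\Big(\partial^c-\partial^{c'}\ (Ac=Ac'),\ \ \sum_ia_{ji}\lambda_i\partial_i-\gamma_j\ (1\le j\le d)\Big),$$
with generator $[-\gamma]$. Other choices of $S$ give the zeroth Euler–Koszul homology of every graded ideal of $\mathbb C[\mathbb NA]$.

The key definition is
$$S^\natural=\{u\in C:\ u\in S+\mathbb ZA_{\sigma(u)}\}.$$
This set is stable, because $\sigma(u)\subset\sigma(u+a_i)$. Lemma 1 shows that the natural maps $M(S)\to M(S\cup S^\natural)\leftarrow M(S^\natural)$ are isomorphisms. So $[u]\in M(S)$ is defined for all $u\in S\cup S^\natural$.

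For stable $S\subset C$, the *Newton filtration* $L_pB(S)$ is the $\mathbb C[\lambda]$-span of the $x^u$ with $\nu(u)\le p$. On $\operatorname{gr}^LB(S)$ put
$$y_ix^u=\begin{cases}x^{u+a_i}&\text{if }\nu(u+a_i)=\nu(u)+1,\\0&\text{otherwise,}\end{cases}\qquad \varphi_j=\sum_ia_{ji}\lambda_iy_i .$$
Thus $\varphi_j$ is the degree one symbol of $\theta_j$.

**Theorem A.** *For every $A$, every real coset $\Lambda$ and every stable $S\subset\Lambda$, the module $M(S)$ is the Fourier transform of a complex mixed Hodge module, functorially for inclusions of stable sets. Hence it underlies an irregular mixed Hodge module on $\mathbb A^N$. For every $p\in\mathbb R$,*
$$F^{\rm irr}_pM(S)=\sum_{u\in S^\natural,\ \nu(u)\le p}\mathbb C[\lambda]\,[u].$$
*Moreover,*
$$\operatorname{gr}^{F^{\rm irr}}M(S)=\operatorname{gr}^LB(S^\natural)\big/(\varphi_1,\dots,\varphi_d)\operatorname{gr}^LB(S^\natural).$$
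*In particular, this applies to $M_A(\gamma)$ for every $\gamma\in\mathbb R^d$.*

**Theorem B.** *Let $n\ge m\ge 0$ and $n\geq 1$. Let $\alpha_1\le\dots\le\alpha_n$ and $\beta_1,\dots,\beta_m$ be real numbers in $[0,1)$; equalities $\alpha_i=\beta_j$ are allowed. For $1\le k\le n$ put*
$$Q_k=\prod_{i<k}(\delta-\alpha_i)\prod_{j:\,\beta_j>\alpha_k}(\delta-\beta_j),\qquad \rho(k)=k-1+\#\{j:\beta_j>\alpha_k\}-(n-m)\alpha_k .$$
*Then $\mathcal H=\mathcal H(\alpha;\beta)$ underlies an irregular mixed Hodge module. Up to an overall shift of the index, on all of $\mathbb G_m$,*
$$F^{\rm irr}_p\mathcal H=\sum_{j\ge0,\ j+\rho(k)\le p}\mathcal O\,\delta^jQ_k. \tag{1}$$
*On $\mathbb G_m$ if $n>m$, and on $\mathbb G_m\setminus\{1\}$ if $n=m$,*
$$F^{\rm irr}_p\mathcal H=\bigoplus_{\rho(k)\le p}\mathcal O\,Q_k. \tag{2}$$

Every irreducible hypergeometric module with real exponents is of this form, after $t\mapsto\pm1/t$ if necessary [K, Prop. 3.2]. For those modules the filtration is unique up to a shift [Sa, Thm. 0.7]. For reducible modules, the theorems concern the structure constructed below, and no uniqueness is claimed.

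The case $m=0$ of Theorem B is the main theorem of [CS]. Compared with [QX], Theorem B removes rationality, allows resonance, and includes the singular point. To my knowledge, both the existence statement and the formula of Theorem A are new in this generality. They cover non-normal and irregular systems, strongly resonant and rank-jumping parameters, and the singular locus.

The main idea is to realize $M(S)$ as a subquotient of the Fourier transform of the direct image of a *logarithmic thickening* of a rank one local system. The Artin–Rees lemma then lets us read off the filtration as the thickening grows.

## 2. Results used

On affine spaces we identify modules with their global sections.

**(H1)** We use algebraic complex mixed Hodge modules, without a quasi-unipotence condition, as in [CS, RS, Sa]; see [S] and [Mo1, §13.5, Ch. 14]. They form abelian categories with the six operations. The functor to $\mathcal D$-modules is exact, faithful and compatible with these operations. For a projective morphism, the Hodge filtration on the cohomology of the direct image is induced by the filtered direct image.

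**(H2)** Let $j:U\to X$ be the complement of a simple normal crossing divisor $\partial X$, and let $\mathcal L$ be an admissible variation of mixed Hodge structure on $U$. Let $\overline{\mathcal L}$ be its filtered Deligne extension with residue eigenvalues in $[0,1)$. The filtered right $\mathcal D_X$-module of $j_*\mathcal L$ is resolved by
$$\Omega_X^{\dim X+\bullet}(\log\partial X)\otimes\overline{\mathcal L}\otimes\mathcal D_X.$$
See [S, §3.11]. This local computation does not use rationality of the residues.

**(H3)** Let $W=\mathbb A^N_w$. We regard a right $\mathcal D_W$-module $P$ as a left $D$-module through $\partial_{w_i}\mapsto\lambda_i$, $w_i\mapsto\partial_i$. This is the Fourier transform.

If $(P,F)$ underlies a mixed Hodge module on $W$, the $D$-module $P$ underlies an irregular mixed Hodge module, functorially [Sa, Cor. 0.5]. Its twistor module $G$ is the transform of the Rees module with kernel $e^{\langle\lambda,w\rangle/z}$ [CRS, Prop. 3.5]. We normalize away a Tate twist that depends only on $N$. Then $G=\bigoplus_pF_pP\,z^p$, and
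$$\lambda_i,\quad z\partial_i,\quad z^2\partial_z\qquad\text{act as}\qquad z\lambda_i,\quad \partial_i,\quad z^2\tfrac{\partial}{\partial z}-z\sum_i\lambda_i\partial_i .$$

**(H4)** The irregular Hodge filtration is defined as follows ([Sa, Def. 2.22], with the conventions of [CS, §4]). The rescaled module is $G[\tau^{\pm1}]$, with twistor variable $\zeta=\tau z$ and
$$\zeta\partial_i=\tau\cdot z\partial_i,\qquad \zeta\tau\partial_\tau(\tau^lg)=\tau^{l+1}(lz-z^2\partial_z)g .$$
Its $V$-filtration is the unique exhaustive increasing filtration $(V_a)_{a\in\mathbb R}$, right continuous with discrete jumps, such that:

- each $V_a$ is a coherent module over $\mathcal O[\zeta,\tau]\langle\zeta\partial_i,\zeta\tau\partial_\tau\rangle$, and $\tau V_a=V_{a-1}$;
- $\operatorname{gr}^V_a$ has no $\mathbb C[\zeta]$-torsion;
- $\zeta\tau\partial_\tau+a\zeta$ is nilpotent on $\operatorname{gr}^V_a$.

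The image of $V_a$ in $(G/(z-1)G)[\tau^{\pm1}]=P[\tau^{\pm1}]$ is $\bigoplus_l\tau^lF^{\rm irr}_{a+l}P$.

Morphisms of irregular mixed Hodge modules are strict for $F^{\rm irr}$ [Sa, Thm. 0.3(2)]. The Tate twist $P(1)$ replaces $G$ by $zG$, so $F^{\rm irr}_p(P(1))=F^{\rm irr}_{p-1}P$.

## 3. Replacing $S$ by $S^\natural$

For every face $\sigma$ we have
$$(S^\natural+\mathbb ZA_\sigma)\cap\mathbb R\sigma=(S+\mathbb ZA_\sigma)\cap\mathbb R\sigma. \tag{3}$$
Indeed, if $u\in S^\natural\cap\mathbb R\sigma$, then $\sigma(u)\subset\sigma$, so $u\in S+\mathbb ZA_\sigma$. Conversely, take an element of the right side and add a large multiple of $\sum_{a_i\in\sigma}a_i$. The result lies in the relative interior of $\sigma$, hence in $S^\natural$.

For GKZ systems the sets (3) encode Mutsumi Saito's isomorphism invariants [Sm]. The next proof is the quasi-degree argument of [MMW].

**Lemma 1.** *The maps $M(S)\to M(S\cup S^\natural)\leftarrow M(S^\natural)$ are isomorphisms.*

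*Proof.* Let $S_1$ be $S$ or $S^\natural$, and let $S_2=S\cup S^\natural$. The operators $\theta_\ell$ make sense on $Q[\lambda]$ for any $\Lambda$-graded $\mathbb C[\mathbb NA]$-module $Q$. It suffices to show that their Koszul complex is acyclic for $Q=\mathbb C[S_2]/\mathbb C[S_1]$.

This $Q$ is a union of finitely generated graded submodules. Each has a finite graded prime filtration. The quotients have the form $x^u\mathbb C[\mathbb NA_\sigma]$, where $u+\mathbb NA_\sigma\subset S_2\setminus S_1$ and the $x^{a_i}$ with $a_i\notin\sigma$ act by zero.

If $u\in\mathbb R\sigma$, then (3) gives $u\in S_1+\mathbb ZA_\sigma$. Then $u+\mathbb NA_\sigma$ meets $S_1$, a contradiction. So some $\ell$ vanishes on $\sigma$ and has $\ell(u)\ne0$. On $x^u\mathbb C[\mathbb NA_\sigma][\lambda]$ the operator $\theta_\ell$ is the nonzero scalar $\ell(u)$, and the Koszul complex is acyclic. ∎

## 4. The full cone and its thickenings

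Put
$$I=C\cap\Lambda,\qquad B=B(I),\qquad P_k=B/\mathfrak m^kB\quad(k\ge1).$$
The module $P_1$ is a better behaved GKZ system in the sense of Borisov and Horja [BH]. Since $\mathbb C[I]$ is finite over $\mathbb C[\mathbb NA]$, the module $B$ is finitely generated over $D$.

Choose a finite set $\Pi$ of rational linear forms with $\nu=\max_{\ell\in\Pi}\ell$ on $C$. Then $\ell(a_i)\le1$ for all $\ell\in\Pi$. The values of $\nu$ on $I$ are nonnegative and lie in finitely many cosets of $\mathbb Z$.

### 4.1. Freeness

The next lemma is a version of Kouchnirenko's regular sequence theorem [Ko] for the universal family. It needs no non-degeneracy condition.

**Lemma 2.** *$\operatorname{gr}^LB$ is a graded free $\mathbb C[\varphi_1,\dots,\varphi_d]$-module.*

*Proof.* Let $\widehat C\subset\mathbb R^{d+1}$ be the cone over $\{1\}\times\Delta$. For $c\in\mathbb R$ put
$$R_c=\mathbb C\big[\widehat C\cap((c+\mathbb Z)\times\Lambda)\big].$$
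This is a finite graded $\mathbb C[y_0,\dots,y_N]$-module, where $y_0$ translates by $(1,0)$ and $y_i$ by $(1,a_i)$.

It is Cohen–Macaulay of dimension $d+1$. Indeed, moving the coset by a small vector in the interior of $\widehat C$ does not change the module up to isomorphism. So we may assume that the coset lies in $\frac1e\mathbb Z^{d+1}$ for some integer $e\geq 1$. Then $R_c$ is a direct summand of the normal semigroup ring $\mathbb C[\widehat C\cap\frac1e\mathbb Z^{d+1}]$, which is Cohen–Macaulay by Hochster's theorem [H].

For small $\varepsilon>0$, translation by $(\varepsilon,0)$ gives an exact sequence
$$0\to R_{c-\varepsilon}\to R_c\to\bigoplus_{p\in c+\mathbb Z}\operatorname{gr}^L_p\mathbb C[I]\to0 .$$
The last module is killed by $y_0$, so its dimension is at most $d$. Its depth is at least $d$. Summing over the finitely many relevant classes $c$, we see that $\operatorname{gr}^LB$ is Cohen–Macaulay of pure dimension $d+N$ over $\mathbb C[y,\lambda]$.

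Its support lies in a union of sets $O_\Gamma\times\mathbb A^N$. Here $\Gamma$ runs over the faces of $\Delta$ not containing $0$, including the empty face. The torus orbit $O_\Gamma$ has dimension $r=\dim\Gamma+1$, and on it $y_i\ne0$ exactly when $a_i\in\Gamma$.

The $a_i\in\Gamma$ span a vector space of dimension $r$. So for fixed $y\in O_\Gamma$, the equations $\varphi_j=0$ are linear in $\lambda$ of rank $r$. Their zero set in the support therefore has dimension at most $r+(N-r)=N$.

By the Cohen–Macaulay property, the Koszul complex of $\varphi$ on $\operatorname{gr}^LB$ has no higher homology. The grading is bounded below, so the graded Nakayama lemma gives freeness. ∎

Lift a homogeneous basis to $B$. By induction on the degree, the lift is a filtered basis of $B$ over $\mathbb C[\theta]$, where $\deg\theta_j=1$. Its elements have degree at least $0$. Hence
$$L_pB\cap\mathfrak m^kB=0\qquad\text{for }k>p. \tag{4}$$

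Extend $L$ to $B[z]$ by $\deg z=1$, and define commuting $\mathbb C[\lambda,z]$-linear operators
$$\Theta_\ell\,x^u=z\ell(u)x^u+\sum_i\ell(a_i)\lambda_ix^{u+a_i}.$$
On $(\operatorname{gr}^LB)[z]$, the element $z$ is a nonzerodivisor, and the symbol of $\Theta_j$ reduces to $\varphi_j$ modulo $z$. So the same basis is a filtered basis of $B[z]$ over $\mathbb C[z,\Theta_1,\dots,\Theta_d]$. It follows that
$$G_k:=B[z]/(\Theta)^kB[z]\quad\text{and}\quad \operatorname{gr}^LG_k=(\operatorname{gr}^LB)[z]/(\Theta)^k\quad\text{are free over }\mathbb C[z]. \tag{5}$$

### 4.2. The Hodge module

**Lemma 3.** *$P_k$ underlies a mixed Hodge module on $W$ whose Hodge filtration is induced by the degree in $\lambda$. The projections $P_{k+1}\to P_k$ and the maps $\theta_j:P_k(1)\to P_k$ are morphisms of mixed Hodge modules.*

*Proof.* On $T=\operatorname{Spec}\mathbb C[\mathbb Z^d]$ consider the connection
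$$\mathcal L_k=\mathbb C[\Lambda]\otimes\mathbb C[s_1,\dots,s_d]/(s)^k,\qquad x_j\partial_{x_j}(x^uq)=(u_j-s_j)x^uq .$$
It is the tensor product of a unitary rank one variation of type $(0,0)$ with the logarithm variation. The latter is the $(k-1)$-st symmetric power of the Kummer extension of $\mathbb C$ by $\mathbb C(1)^d$. So $\mathcal L_k$ is an admissible variation, and its increasing Hodge filtration is the filtration by degree in $s$. The projections $\mathcal L_{k+1}\to\mathcal L_k$ and the maps $s_j:\mathcal L_k(1)\to\mathcal L_k$ are morphisms of variations.

Let $j:T\to X$ be the toric variety of a smooth projective subdivision of the dual cone $C^\vee$. The map $x\mapsto(x^{a_i})_i$ extends to $g:X\to W$. This map is projective, because $\operatorname{Spec}\mathbb C[C\cap\mathbb Z^d]$ is finite over $W$.

Let $\mathcal E$ be the line bundle on $X$ whose sections on the chart of a cone $\kappa$ are $\mathbb C[\kappa^\vee\cap\Lambda]$. The Deligne extension in (H2) is $\mathcal E\otimes\mathbb C[s]/(s)^k$.

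We have $H^0(X,\mathcal E)=\mathbb C[I]$ and $H^i(X,\mathcal E)=0$ for $i>0$. To see this, take the degree $u$ part of the Čech complex for the charts of the maximal cones. It is the cochain complex of a simplex relative to the nerve of the induced cover of the convex set $\{v\in C^\vee:\langle u,v\rangle<0\}$. This nerve is empty if $u\in C$, and contractible otherwise.

The bundle $\Omega^1_X(\log\partial X)$ is trivial, with basis $dx_j/x_j$. By (H2), the filtered direct image $g_*j_*\mathcal L_k$ is therefore the Koszul complex of the operators $\theta_j-s_j$ on $B\otimes\mathbb C[s]/(s)^k$. After a Tate twist independent of $k$, its last term is filtered by total degree in $(\lambda,s)$.

The last cohomology is $P_k$, with $s_j$ acting as $\theta_j$. Since $\theta_j$ raises the degree in $\lambda$ by at most one, the induced filtration is the one stated. The assertions about morphisms follow by functoriality. ∎

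### 4.3. Its irregular Hodge filtration

**Proposition 4.** *$F^{\rm irr}_pP_k$ is the image of $L_pB$.*

*Proof.* The substitution $\lambda\mapsto z\lambda$ on $B[z^{\pm1}]$ carries $\Theta_j$ to $z\theta_j$. Since $G_k$ has no $z$-torsion by (5), it identifies $G_k$ with the Rees module of $P_k$. The operators in (H3) then act on $G_k$ by
$$\lambda_i,\qquad z\partial_i=z\tfrac{\partial}{\partial\lambda_i}+x^{a_i},\qquad z^2\partial_z=z^2\tfrac{\partial}{\partial z}-\sum_i\lambda_ix^{a_i}.$$
The last two raise $L$ by at most one. By (H4), it suffices to prove that
$$V_a=\bigoplus_{l\in\mathbb Z}\tau^lL_{a+l}G_k$$
is the $V$-filtration.

This filtration is exhaustive and right continuous, with discrete jumps. It is stable under the required operators, and $\tau V_a=V_{a-1}$.

Over $\mathbb C[\lambda,\zeta]$, the module $V_a$ is spanned by the $\tau^lx^u$ with $\nu(u)\le a+l$. These are the monomials of $R_a$, and $\tau$ and $\zeta\partial_i$ act on them as $y_0$ and $y_i$. So $V_a$ is finitely generated, even without using $\zeta\tau\partial_\tau$.

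By (5), $\operatorname{gr}^V_a=\bigoplus_l\tau^l\operatorname{gr}^L_{a+l}G_k$ has no $\mathbb C[\zeta]$-torsion.

It remains to prove nilpotence. The argument is modelled on the one for a single Laurent polynomial in [DS]. Let $\mathcal N$ be the degree one operator on $(\operatorname{gr}^LB)[z]$ induced in degree $p$ by $z^2\partial_z-pz$. Then $\zeta\tau\partial_\tau+a\zeta$ acts on $\operatorname{gr}^V_a$ as $-\tau\mathcal N$. The operator $\mathcal N$ is $\mathbb C[\lambda,z]$-linear, and
$$\mathcal Nx^u=-\Big(z\nu(u)+\sum_i\lambda_iy_i\Big)x^u .$$
It commutes with the symbols of the $\Theta_\ell$, because $[z^2\partial_z,\Theta_\ell]=z\Theta_\ell$.

Put $\Pi(u)=\{\ell\in\Pi:\ell(u)=\nu(u)\}$, a nonempty set. For $\ell\in\Pi(u)$ we have, in $(\operatorname{gr}^LB)[z]$,
$$(\mathcal N+\Theta_\ell)x^u=-\sum_i(1-\ell(a_i))\lambda_iy_ix^u .$$
Suppose the $i$-th term is nonzero. Then $\ell(a_i)<1$ and $\nu(u+a_i)=\nu(u)+1$. Any $\ell'\in\Pi(u+a_i)$ must satisfy $\ell'(u)=\nu(u)$ and $\ell'(a_i)=1$. So
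$$\Pi(u+a_i)\subset\Pi(u)\setminus\{\ell\}.$$
By induction, $\mathcal N^{|\Pi|}$ has image in $(\Theta)(\operatorname{gr}^LB)[z]$. Hence $\mathcal N^{k|\Pi|}=0$ on $\operatorname{gr}^LG_k$. ∎

## 5. Proof of Theorem A

**Lemma 5.** *Let $P$ and $P'$ underlie mixed Hodge modules on $W$. The intersection of the kernels of all $D$-linear maps $P\to P'$ underlies a mixed Hodge submodule of $P$.*

*Proof.* By (H1), $K=R\Gamma(W,\mathcal Hom(P,P'))$ is a complex of mixed Hodge structures computing $\operatorname{Ext}_D^\bullet(P,P')$. It has no cohomology in negative degrees, so there is a morphism $H^0K\to K$. Adjunction gives a morphism of mixed Hodge modules $H^0K\otimes P\to P'$ whose underlying map is evaluation. The corresponding morphism $P\to(H^0K)^\vee\otimes P'$ has the required kernel. ∎

For a face $\sigma$ and $b\in\sigma\cap\Lambda$, put $I_{\sigma,b}=\sigma\cap(b+\mathbb ZA_\sigma)$. The set $I\setminus I_{\sigma,b}$ is stable, because $\sigma$ is a face. Put
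$$J_{\sigma,b}=B/B(I\setminus I_{\sigma,b})=B_{\sigma,b}\otimes\mathbb C[\lambda_i:a_i\notin\sigma].$$
Here $B_{\sigma,b}$ is the module $B$ of §4 for the matrix $A_\sigma$ and the coset $b+\mathbb ZA_\sigma$. For $a_i\notin\sigma$, the operator $\partial_i$ acts as $\partial/\partial\lambda_i$.

The Newton function of $A_\sigma$ is $\nu|_\sigma$, so (4) holds for $J_{\sigma,b}$. By Lemma 3, $J_{\sigma,b}/\mathfrak m^kJ_{\sigma,b}$ underlies a mixed Hodge module on $W$, obtained by direct image from a coordinate subspace.

**Lemma 6.** *The kernel of $P_k\to J_{\sigma,b}/\mathfrak m^kJ_{\sigma,b}$ underlies a mixed Hodge submodule of $P_k$.*

*Proof.* The kernel is generated by the $x^u$ with $u\in I\setminus I_{\sigma,b}$. By Lemma 5, it suffices to show that every $D$-linear map $\psi:P_k\to J_{\sigma,b}/\mathfrak m^kJ_{\sigma,b}$ kills these elements.

Grade both modules by $\Lambda$, with $\deg(\lambda^cx^u)=u-Ac$. In degree $v$ we have
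$$\sum_i\ell(a_i)\lambda_i\partial_i=\theta_\ell-\ell(v). \tag{6}$$
Since $\theta_\ell$ is nilpotent, the graded pieces are the joint generalized eigenspaces of these elements of $D$. So $\psi$ preserves degrees.

Suppose $\psi(x^u)\ne0$ for some $u\in I\setminus I_{\sigma,b}$. Apply a suitable monomial in the $\partial_i$ with $a_i\notin\sigma$. This gives $u'\in I\setminus I_{\sigma,b}$ such that $\psi(x^{u'})$ is nonzero and does not involve the $\lambda_i$ with $a_i\notin\sigma$. Its degree $u'$ must then lie in $b+\mathbb ZA_\sigma$. Since $C\cap\mathbb R\sigma=\sigma$, we get $u'\in I_{\sigma,b}$, a contradiction. ∎

We now prove the theorem. Put $B'=B(S^\natural)\subset B$. By Lemma 1, $M(S)=B'/\mathfrak mB'$.

**Step 1: $B'$ as a kernel.** If $b\in I\setminus S^\natural$, then $I_{\sigma(b),b}$ contains $b$, and by (3) it is disjoint from $S^\natural$. Only finitely many sets $I_{\sigma,b}$ exist, because $\mathbb ZA_\sigma$ has finite index in $\mathbb Z^d\cap\mathbb R\sigma$.

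Let $J$ be the direct sum of the distinct modules $J_{\sigma(b),b}$ with $b\in I\setminus S^\natural$. The natural map $\pi:B\to J$ preserves $L$ and has kernel $B'$. By Lemma 6,
$$Z_k=\ker(P_k\to J/\mathfrak m^kJ)$$
is a mixed Hodge submodule of $P_k$.

**Step 2: the Hodge structure.** The modules $B$ and $J$ are finitely generated over the Noetherian ring $D[\theta_1,\dots,\theta_d]$, in which the $\theta_j$ are central. So the Artin–Rees lemma applies to $\mathfrak m$.

Let $Y_k$ be the image of $B'$ in $P_k$. For $k'\gg k$ we have $\pi(B)\cap\mathfrak m^{k'}J\subset\mathfrak m^k\pi(B)$. So any representative in $B$ of an element of $Z_{k'}$ lies in $B'+\mathfrak m^kB$. Therefore
$$Y_k=\operatorname{im}(Z_{k'}\to P_k)\qquad\text{for all }k'\gg k, \tag{7}$$
and $Y_k$ is a mixed Hodge submodule of $P_k$.

Again by Artin–Rees, $B'\cap\mathfrak m^kB\subset\mathfrak mB'$ for large $k$. Hence
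$$M(S)=\operatorname{coker}\Big(Y_k(1)^{\oplus d}\xrightarrow{(\theta_1,\dots,\theta_d)}Y_k\Big)\qquad(k\gg0). \tag{8}$$
By Lemma 3 this is a cokernel of mixed Hodge modules. The resulting structure does not depend on $k$, because the projections $Y_{k+1}\to Y_k$ are morphisms. An inclusion of stable sets gives an inclusion of the submodules $Y_k$, which proves functoriality.

**Step 3: the filtration.** We claim that $F^{\rm irr}_pY_k$ is the image of $L_pB'$. By strictness, $F_p^{\rm irr}Y_k=Y_k\cap F_p^{\rm irr}P_k$. By Proposition 4, this contains the image of $L_pB'$.

Conversely, choose $k'>p$ such that (7) holds. By strictness, an element of $F_p^{\rm irr}Y_k$ lifts to $Z_{k'}\cap F_p^{\rm irr}P_{k'}$. By Proposition 4, the lift has a representative $h\in L_pB$. Then
$$\pi(h)\in L_pJ\cap\mathfrak m^{k'}J=0$$
by (4). So $h\in L_pB'$, and the claim follows.

Strictness of the surjection $Y_k\to M(S)$ in (8) now gives the formula for $F_p^{\rm irr}M(S)$.

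**Step 4: the graded module.** Let $h\in L_pB'\cap\mathfrak mB'$ and take $k>p$. Strictness of $Y_k(1)^{\oplus d}\to Y_k$, together with Step 3, gives $h_j\in L_{p-1}B'$ with
$$h-\sum_j\theta_jh_j\in L_pB\cap\mathfrak m^kB=0 .$$
So $L_pB'\cap\mathfrak mB'=\sum_j\theta_jL_{p-1}B'$. This is the formula for $\operatorname{gr}^{F^{\rm irr}}M(S)$. ∎

## 6. Consequences and examples

**Hodge numbers.** Let $h_p$ be the generic rank of $\operatorname{gr}_p^{F^{\rm irr}}M(S)$. By Theorem A, it is the dimension of the degree $p$ part of $\operatorname{gr}^L\mathbb C[S^\natural]/(\varphi)$ for general $\lambda$. If $S^\natural=I$, as happens for non-resonant GKZ systems, Lemma 2 gives
$$\sum_ph_pq^p=(1-q)^d\sum_{u\in C\cap\Lambda}q^{\nu(u)} .$$

**The order filtration.** Suppose $A$ is homogeneous and $C\cap\Lambda=-\gamma+\mathbb NA$. Then $\nu$ is linear. So $F^{\rm irr}$ on $M_A(\gamma)$ is the shifted filtration by order of differential operators, in agreement with [RS].

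**An irregular non-normal example.** Take $A=(2\ \ 3)$, so that $\nu(u)=u/3$. For $\gamma=0$ we have $S^\natural=\{0,1,2,\dots\}$, and the generic jumps are $0,\frac13,\frac23$. For $\gamma=1$ we have $S^\natural=\{1,2,\dots\}$, and they are $\frac13,\frac23,1$.

**A rank jump.** Take the Sturmfels–Takayama example
$$A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\qquad\gamma=(1,2).$$
Here $S^\natural=(C\cap\mathbb Z^2)\setminus\{0\}$. For $p\ge1$, the degree $p$ part of $\mathbb C[S^\natural]$ is the space of binary forms of degree $4p$. For general $\lambda$, the $\varphi_j$ are two coprime quartics, so they generate all forms of degree at least $7$. Thus $h_1=5$ and all other $h_p$ vanish. For $\gamma=0$ one gets instead $h_0=1$ and $h_1=3$.

## 7. Proof of Theorem B

**The GKZ data.** Put $N=n+m$. Let $a_1,\dots,a_N$ be the images of the standard basis in
$$\mathbb Z^N/\mathbb Z(1,\dots,1,-1,\dots,-1)\cong\mathbb Z^{N-1},$$
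where the entry $1$ occurs $n$ times. For $\alpha'\in\alpha+\mathbb Z^n$ and $\beta'\in\beta+\mathbb Z^m$ put
$$u(\alpha';\beta')=\sum_i(\alpha_i'-r)a_i+\sum_j(r-\beta_j')a_{n+j}. \tag{9}$$
This does not depend on $r\in\mathbb R$. These points form a coset $\Lambda$. Let $S=u(\alpha;\beta)+\mathbb NA$.

By (9), the point $u=u(\alpha';\beta')$ lies in $C$ exactly when $\beta_j'\le\alpha_i'$ for all $i,j$. In that case, since $n\ge m$,
$$\nu(u)=\sum_i\alpha_i'-\sum_j\beta_j'-(n-m)\min_i\alpha_i' . \tag{10}$$

We have $S^\natural=I$. Indeed, let $u\in I$. After translating all $\alpha'_i$ and $\beta'_j$ by one integer, we may assume $r=\min\alpha'_i\in[0,1)$. The columns with a positive coefficient in (9) lie in $\sigma(u)$. For each of the other columns, $\alpha_i'=r=\alpha_i$ or $\beta_j'=r=\beta_j$. So $u-u(\alpha;\beta)\in\mathbb ZA_{\sigma(u)}$, and $u\in S^\natural$.

**Restriction to a curve.** Let $\iota(t)=((-1)^mt,1,\dots,1)$, and let $G$ be the twistor module of $M(S)$. By [CRS, Prop. 3.8] and [Sa, Cor. 0.5], the analogue of (H3) holds for the kernel $e^{\langle\iota(t),w\rangle/z}$. That is, $\iota^*G$ underlies an irregular mixed Hodge module on $\mathbb G_m$.

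Its filtration is the restriction of $F^{\rm irr}M(S)$. To see this, note that the construction in §5 respects the $\Lambda$-grading, so $G$ is $\Lambda$-graded. By (6), the operator $\sum_i\ell(a_i)\lambda_i\,z\partial_i$ acts in degree $v$ as $-z\ell(v)$. Since $a_2,\dots,a_N$ is a lattice basis, $\mathbb G_m^N=T\times\iota(\mathbb G_m)$. On this product, $G$ is therefore the exterior product of a Kummer module on $T$ with $\iota^*G$. The filtration in (H4) is then the corresponding exterior product.

Now tensor $\iota^*M(S)$ with the Kummer module generated by $\lambda_1^{\alpha_1}$, where $\lambda_1=(-1)^mt$. The result is again an irregular mixed Hodge module [Sa, Cor. 0.5], and by (H4) its filtration is the tensor product filtration.

For $u(\alpha';\beta')\in S\cup I$ put $e(\alpha';\beta')=\lambda_1^{\alpha_1'}[u(\alpha';\beta')]$. Write $\epsilon_i$ for the standard basis vectors and $\mathbf 1=(1,\dots,1)$. The relations $\delta[u]=\lambda_1[u+a_1]$ and $\theta_\ell=0$ give
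$$\begin{aligned}
e(\alpha'+\epsilon_i;\beta')&=(\delta-\alpha_i')\,e(\alpha';\beta'),\\
e(\alpha';\beta'-\epsilon_j)&=-(\delta-\beta_j')\,e(\alpha';\beta'),\\
e(\alpha'+\mathbf 1;\beta'+\mathbf 1)&=(-1)^mt\,e(\alpha';\beta').
\end{aligned} \tag{11}$$

This module is $\mathcal H$, with generator $1=e(\alpha;\beta)$. Indeed, as in [CS, Lemma 2.12], the Euler equations eliminate $\lambda_i\partial_i$ for $i\ge2$. The single toric relation $\partial_1\cdots\partial_n=\partial_{n+1}\cdots\partial_N$ then becomes the hypergeometric equation.

By Theorem A, $F^{\rm irr}_p\mathcal H$ is spanned over $\mathcal O$ by the $e(\alpha';\beta')$ with $u(\alpha';\beta')\in C$ and $\nu\le p$. From now on we subtract $\sum\alpha_i-\sum\beta_j$ from all levels.

**Proof of (1).** Fix $k$. Raise $\alpha_i$ by $1$ for $i<k$, and lower $\beta_j$ by $1$ when $\beta_j>\alpha_k$. Call the result $(\alpha^{(k)};\beta^{(k)})$. It defines a point of $C$, of level $\rho(k)$ by (10). By (11), $e(\alpha^{(k)};\beta^{(k)})=\pm Q_k$. Since $\delta$ raises the filtration by at most one, the right side of (1) is contained in the left side.

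Conversely, take a spanning element $e(\alpha';\beta')$. After multiplying by $\pm$ a power of $t$, we may assume that $\min\alpha_i'\in[0,1)$. Let $k$ be the least index with $\alpha_k=\min\alpha'_i$. Then $\alpha'\ge\alpha^{(k)}$ and $\beta'\le\beta^{(k)}$ coordinatewise. By (10) and (11), the element equals $f(\delta)Q_k$ for a polynomial $f$, and its level is $\deg f+\rho(k)$. This proves (1).

**Proof of (2).** Put $\alpha_{n+1}=\alpha_1+1$, $Q_{n+1}=tQ_1$ and $\rho(n+1)=\rho(1)$. Let $f_k$ be the monic polynomial whose roots, with multiplicity, are the elements of the sets $\beta_j+\mathbb Z$ lying in $(\alpha_k,\alpha_{k+1}]$. Let $r_k=\deg f_k$, so that $\sum_{k=1}^n r_k=m$. For $1\le k\le n$ we have
$$(\delta-\alpha_k)Q_k=f_k(\delta)Q_{k+1},\qquad r_k+\rho(k+1)=1+\rho(k)-(n-m)(\alpha_{k+1}-\alpha_k).$$
For $k<n$ these identities follow from the definitions. For $k=n$, the first also uses the hypergeometric equation and $t(\delta-\beta_j)=(\delta-\beta_j-1)t$.

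Let $\xi_{j,k}$ be the class of $\delta^jQ_k$ in $\operatorname{gr}^{F^{\rm irr}}_{j+\rho(k)}\mathcal H$. Then $\xi_{j,n+1}=t\xi_{j,1}$. For $j\ge1$ the identities give
$$\xi_{j,k}=\begin{cases}0&\text{if }(n-m)(\alpha_{k+1}-\alpha_k)>0,\\ \xi_{j-1+r_k,\,k+1}&\text{otherwise.}\end{cases}$$
Apply this rule repeatedly, reading $k$ cyclically. Either we reach $0$ or a multiple of some $\xi_{0,k'}$, or we complete $n$ steps of the second kind. The last case forces $n=m$, and it gives $\xi_{j,k}=t\xi_{j,k}$. Then $\xi_{j,k}=0$ away from $t=1$.

So on the open set in (2), the classes $\xi_{0,k}$ generate the graded module over $\mathcal O$. The set of levels is discrete and bounded below. By induction, $F_p^{\rm irr}\mathcal H$ is generated by the $Q_k$ with $\rho(k)\le p$. On this open set $\mathcal H$ is locally free of rank $n$, so its $n$ generators $Q_k$ form a basis. This proves (2). ∎

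## References

- [BH] L. Borisov, R. P. Horja, *On the better behaved version of the GKZ hypergeometric system*, arXiv:1011.5720.
- [CRS] A. Castaño Domínguez, T. Reichelt, C. Sevenheck, *Examples of hypergeometric twistor D-modules*, Algebra Number Theory 13 (2019); arXiv:1803.04886.
- [CS] A. Castaño Domínguez, C. Sevenheck, *Irregular Hodge filtration of some confluent hypergeometric systems*, arXiv:1707.03259.
- [DS] A. Douai, C. Sabbah, *Gauss–Manin systems, Brieskorn lattices and Frobenius structures I*, Ann. Inst. Fourier 53 (2003).
- [F] R. Fedorov, *Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles*, IMRN (2018).
- [H] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).
- [K] N. Katz, *Exponential sums and differential equations*, Ann. of Math. Studies 124 (1990).
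- [Ko] A. Kouchnirenko, *Polyèdres de Newton et nombres de Milnor*, Invent. Math. 32 (1976).
- [MMW] L. Matusevich, E. Miller, U. Walther, *Homological methods for hypergeometric families*, J. Amer. Math. Soc. 18 (2005).
- [Mo1] T. Mochizuki, *Mixed twistor D-modules*, Lecture Notes in Math. 2125 (2015).
- [Mo2] T. Mochizuki, *Twistor property of GKZ-hypergeometric systems*, arXiv:1501.04146.
- [QX] Y. Qin, D. Xu, *Irregular Hodge filtration of hypergeometric differential equations*, Algebra Number Theory 19 (2025); arXiv:2308.05138.
- [R] T. Reichelt, *Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules*, Compos. Math. 150 (2014).
- [RS] T. Reichelt, C. Sevenheck, *Hypergeometric Hodge modules*, Algebr. Geom. 7 (2020); arXiv:1503.01004.
- [RW] T. Reichelt, U. Walther, *Gauss–Manin systems of families of Laurent polynomials and A-hypergeometric systems*, arXiv:1703.03057.
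- [S] Morihiko Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [Sa] C. Sabbah, *Irregular Hodge theory* (with the collaboration of J.-D. Yu), Mém. Soc. Math. Fr. 156 (2018).
- [Sm] Mutsumi Saito, *Isomorphism classes of A-hypergeometric systems*, Compos. Math. 128 (2001).
- [St] A. Steiner, *A-hypergeometric modules and Gauss–Manin systems*, arXiv:1712.00500.
- [SW] M. Schulze, U. Walther, *Hypergeometric D-modules and twisted Gauss–Manin systems*, arXiv:0712.2021.
- [SY] C. Sabbah, J.-D. Yu, *Irregular Hodge numbers of confluent hypergeometric differential equations*, arXiv:1812.00755.
- [Y] J.-D. Yu, *Irregular Hodge filtration on twisted de Rham cohomology*, Manuscripta Math. 144 (2014).
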